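\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ov}{\overline}

\title{Neighborly centrally symmetric spheres\\ from a linear recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng proved that for every $d\geq 2$ and $n\geq d+1$, some centrally symmetric combinatorial $d$-sphere with $2n$ vertices is cs-$\lceil d/2\rceil$-neighborly. Here we give a short proof. We turn their operations on balls into a linear recursion for polynomials, and obtain the odd-dimensional spheres as the homogeneous parts of a single polynomial. The symmetry of the spheres and all the required inclusions follow from three identities, whose proof uses no topology.
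\end{abstract}

\section{Introduction}
The purpose of this note is to give a short proof that centrally symmetric spheres can be as neighborly as their dimension allows. A simplicial complex is \emph{centrally symmetric}, or \emph{cs}, if it comes with a simplicial involution that fixes no nonempty face. It is \emph{cs-$k$-neighborly} if any $k$ or fewer vertices span a face unless two of them are exchanged by the involution.

These notions are tied to the upper bound problem. Stanley \cite{Stanley} showed that neighborly spheres have the most faces among simplicial spheres of a given dimension and number of vertices. By work of Adin \cite{Adin} and Stanley, cs-$\lceil d/2\rceil$-neighborly spheres play the same role among cs $d$-spheres with $2n$ vertices, provided that there are any. Convexity does not supply them: a cs $(d+1)$-polytope with more than $2^{d+1}$ vertices is never cs-$2$-neighborly \cite{LN}.

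Jockusch \cite{Jockusch} settled the existence question for $d=3$, and Lutz \cite{Lutz} found small examples in higher dimensions by computer. The general answer is due to Novik and Zheng \cite{NZ}: for all $d\geq 2$ and $n\geq d+1$, there is a cs-$\lceil d/2\rceil$-neighborly cs combinatorial $d$-sphere with $2n$ vertices. They gave further examples in \cite{NZ2}, derived from the same construction. We know of no other proof of their theorem.

Novik and Zheng enlarge a sphere by replacing two antipodal balls with cones. This step makes sense only if the balls lie in the sphere and have no facet in common. Their definition is therefore conditional, and it has to be justified together with the topology, nesting, and mutual position of all the balls, in interlocking inductions on the dimension and the number of vertices.

We keep their two operations on balls (Lemmas \ref{lm:cones} and \ref{lm:complement}, which we reprove), but apply them formally, to polynomials and in all dimensions at once. The resulting recursion is linear and needs no hypotheses. The key observation is that the differences that ought to be nonnegative obey a recursion of their own, with no minus signs (Lemma \ref{lm:key}). This one computation takes the place of the nesting, disjointness, and inclusion arguments in \cite[Lemmas 3.3 and 3.6, Corollary 3.7]{NZ}. A single induction on $n$ then shows that the polynomials describe balls and spheres. We need neither the replacement step \cite[Lemma 3.1]{NZ} nor a separate family of even-dimensional cs spheres, and we quote only textbook facts about PL balls.

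Section 2 sets up notation and treats the two operations. Section 3 contains the recursion and the proof of the theorem. Section 4 offers a few remarks and a question.

\section{Preliminaries}
Let $V_n=\{v_1,\bar v_1,\dots,v_n,\bar v_n\}$, and let $O_n$ be the complex of all subsets of $V_n$ that contain no pair $\{v_i,\bar v_i\}$. This is the boundary complex of the $n$-dimensional cross-polytope. A bar denotes the involution $v_i\leftrightarrow\bar v_i$. Any subcomplex $K\subseteq O_n$ with $\ov K=K$ is cs. We call a subcomplex of $O_n$, symmetric or not, \emph{cs-$k$-neighborly} if it contains every face of $O_n$ with at most $k$ vertices.

We treat the vertices as commuting variables and identify a pure complex with the homogeneous polynomial $\sum_F\prod_{u\in F}u$, where $F$ runs over its facets. Thus the void complex is $0$, the complex $\{\emptyset\}$ is $1$, the cone over $K$ with apex $v$ is $vK$, and $O_n=\prod_{i=1}^n(v_i+\bar v_i)$. For integer polynomials, $f\leq g$ means that $g-f$ has nonnegative coefficients. If $K$ and $K'$ are pure complexes of the same dimension, then $K\leq K'$ says that $K$ is a subcomplex of $K'$, and in this case $K'-K$ is the complex generated by the remaining facets.

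All balls and spheres are \emph{combinatorial}, that is, PL homeomorphic to a simplex or to the boundary of a simplex. We use the following standard facts; see \cite{Hudson,RS}.
\begin{itemize}
\item A cone over a ball is a ball, and the suspension of a sphere is a sphere. The boundary $\partial B$ of a $d$-ball $B$ is a $(d-1)$-sphere, generated by the $(d-1)$-faces that lie in exactly one facet.
\item If two $d$-balls meet in a $(d-1)$-ball contained in the boundary of each, then their union is a $d$-ball.
\item (Newman's theorem.) If a $d$-ball $B$ is a subcomplex of a $d$-sphere $S$, then $S-B$ is a $d$-ball and $B\cap(S-B)=\partial B=\partial(S-B)$.
\end{itemize}
By convention, $1=\{\emptyset\}$ is both a $(-1)$-sphere and a $(-1)$-ball, and $\partial 1=\partial 0=0$.

For $a\geq 0$, an \emph{$(a,b)$-ball in $O_n$} is a cs-$a$-neighborly ball $B\subseteq O_n$ of dimension $a+b$, all of whose faces with at most $b$ vertices lie in $\partial B$. (The last condition is usually expressed by calling $B$ \emph{$a$-stacked}.) For $a<0$, we declare $0$ to be the only $(a,b)$-ball. Note that $1$ is a $(0,-1)$-ball, and that
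\begin{equation}\label{eq:kk}
\text{the boundary of a $(k,k)$-ball is a cs-$k$-neighborly $(2k-1)$-sphere}\quad(k\geq 0).
\end{equation}

The next two lemmas are the operations of Novik and Zheng; compare \cite[Lemmas 2.3, 3.3, and 3.4]{NZ}.

\begin{lemma}\label{lm:cones}
Let $a\leq b$ and $v=v_{n+1}$. If $P$ is an $(a,b-1)$-ball and $Q\leq P$ is an $(a-1,b)$-ball, both in $O_n$, then $B=vP+\bar vQ$ is an $(a,b)$-ball in $O_{n+1}$, and
\[\partial B=v\,\partial P+\bar v\,\partial Q+(P-Q).\]
\end{lemma}
\begin{proof}
For $a<0$ everything is $0$. For $a=0$, $B$ is a cone over $P$. For $a>0$, the cones $vP$ and $\bar vQ$ meet in $Q$, which lies in the boundary of each. So for $a\geq0$, $B$ is a ball. Its codimension-one faces that lie in just one facet are the facets of $v\,\partial P$, of $\bar v\,\partial Q$, and of $P-Q$.

Let $F\in O_{n+1}$ and $G=F\setminus\{v,\bar v\}$. If $|F|\leq a$, then $G\in P$, and $G\in Q$ when $\bar v\in F$; hence $F\in B$. Now suppose that $F\in B$ and $|F|\leq b$. If $v\in F$, then $G\in\partial P$. If $v\notin F$, then either $F\in P-Q$, or $G\in Q$ and hence $G\in\partial Q$. In each case $F\in\partial B$.
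\end{proof}

\begin{lemma}\label{lm:complement}
Let $k\geq 0$, let $S\subseteq O_n$ be a cs-$k$-neighborly $(2k-1)$-sphere, and let $B\leq S$ be a $(k-1,k)$-ball in $O_n$. Then $S-B$ is a $(k,k-1)$-ball in $O_n$ with boundary $\partial B$.
\end{lemma}
\begin{proof}
For $k=0$ we have $S-B=1$. For $k\geq1$, Newman's theorem shows that $S-B$ is a ball with boundary $B\cap(S-B)=\partial B$. A face of $O_n$ with at most $k$ vertices lies in $S$, and if it lies in $B$, then it lies in $\partial B$; either way it is a face of $S-B$. A face of $S-B$ with at most $k-1$ vertices also lies in $B$, and hence in the common boundary.
\end{proof}

\section{The construction}
By \eqref{eq:kk}, we are looking for a $(k,k)$-ball with a symmetric boundary. The following definition imitates the formulas of Lemmas \ref{lm:cones} and \ref{lm:complement}. One should think of $B_h$ as a sum of $(a,b)$-balls with $b-a=h$, and of $S_h$ as recording their boundaries. For now, however, they are just polynomials.

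\begin{definition}\label{def}
At each stage $n\geq 0$ we define integer polynomials $B_h$ and $S_h$, for $h\geq -1$, in the variables $V_n$. At every stage,
\begin{equation}\label{eq:wall}
B_{-1}=S_0-B_1\qquad\text{and}\qquad S_{-1}=S_1.
\end{equation}
At stage $0$, for $h\geq0$, let $B_h=0$, and let $S_h$ be $1$ if $h$ is even and $0$ if $h$ is odd. Writing $v=v_{n+1}$ and marking stage $n+1$ with a prime, let, for $h\geq 0$,
\begin{equation}\label{eq:rec}
B'_h=vB_{h-1}+\bar v\ov B_{h+1},\qquad
S'_h=vS_{h-1}+\bar v\ov S_{h+1}+(B_{h-1}-\ov B_{h+1}).
\end{equation}
\end{definition}

For instance, at stage $2$ we get $B_1=v_1v_2$, $S_1=v_1+v_2$, and $S_0=1+O_2$. At stage $3$,
\[S_0=1+v_3(v_1+v_2)+\bar v_3(\bar v_1+\bar v_2)+\bar v_1v_2+v_1\bar v_2,\]
whose quadratic part is a cs hexagon. In general, the degree $2k$ part of $S_0$ will be our $(2k-1)$-sphere.

The next lemma is the heart of the proof.

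\begin{lemma}\label{lm:key}
At every stage, $\ov S_0=S_0$, and $\ov B_{h+1}\leq B_{h-1}$ for all $h\geq 0$.
\end{lemma}
\begin{proof}
For $h\geq 0$, put
\[L_h=B_{h-1}-\ov B_{h+1}\qquad\text{and}\qquad C_h=S_h-B_{h-1}-B_{h+1}.\]
By \eqref{eq:wall}, $C_0=0$ and $L_0=S_0-B_1-\ov B_1$ at every stage. Substituting \eqref{eq:rec}, and using $S_{-1}=S_1$ in the last line, we find for $h\geq 1$ that
\begin{equation}\label{eq:positive}
\begin{aligned}
L'_h&=v(B_{h-2}-B_{h+2})\\
&=v(L_{h-1}+\ov L_{h+1}),\\[2pt]
C'_h&=v(S_{h-1}-B_{h-2}-B_h)+\bar v(\ov S_{h+1}-\ov B_h-\ov B_{h+2})+L_h\\
&=vC_{h-1}+\bar v\ov C_{h+1}+L_h,\\[2pt]
L'_0&=v(S_1-B_0-B_2)+\bar v(\ov S_1-\ov B_0-\ov B_2)+L_0\\
&=vC_1+\bar v\ov C_1+L_0.
\end{aligned}
\end{equation}
At stage $0$, each $L_h$ and each $C_h$ is $0$ or $1$. Hence $L_h\geq0$ and $C_h\geq 0$ at every stage. The last identity also shows that $L_0$ stays symmetric, and then so does $S_0=L_0+B_1+\ov B_1$.
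\end{proof}

It remains to interpret the homogeneous parts. For integers $a\leq b+1$, let $B_{a,b}$ be the part of $B_{b-a}$ of degree $a+b+1$, and let $S_{a,b}$ be the part of $S_{b-a}$ of degree $a+b$. It is immediate from Definition \ref{def} that at stage $n$ all the polynomials have degree at most $n$, and that the degree $n$ part of $S_h$ is $O_n$ whenever $h\equiv n\pmod 2$. In particular,
\begin{equation}\label{eq:top}
S_{k,k}=O_{2k}\quad\text{at stage }2k.
\end{equation}

\begin{proposition}\label{prop}
Let $a\leq b+1$ and $a+b<n$. At stage $n$, $B_{a,b}$ is an $(a,b)$-ball in $O_n$ with boundary $S_{a,b}$.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$, the only admissible pair with $a\geq 0$ is $(0,-1)$. We have $B_{0,-1}=1$, while all the other $B_{a,b}$ and all the $S_{a,b}$ in question vanish, as required. Assume that the statement holds at stage $n$, and let $a+b\leq n$.

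Suppose first that $a\leq b$. Put $P=B_{a,b-1}$ and $Q=\ov B_{a-1,b}$. These are an $(a,b-1)$-ball and an $(a-1,b)$-ball by the inductive hypothesis, and $Q\leq P$ by Lemma \ref{lm:key}. Taking homogeneous parts in \eqref{eq:rec} gives
\[B'_{a,b}=vP+\bar vQ\qquad\text{and}\qquad S'_{a,b}=v\,\partial P+\bar v\,\partial Q+(P-Q),\]
so Lemma \ref{lm:cones} proves the claim.

Now let $(a,b)=(k,k-1)$, so that $2k\leq n+1$. If $k<0$, both polynomials vanish for degree reasons; assume that $k\geq 0$. Then $S'_{k,k}$ is a cs-$k$-neighborly $(2k-1)$-sphere in $O_{n+1}$: this follows from \eqref{eq:top} if $2k=n+1$, and from the first case and \eqref{eq:kk} otherwise. Also by the first case, $B'_{k-1,k}$ is a $(k-1,k)$-ball with boundary $S'_{k-1,k}$. Equation \eqref{eq:wall} and Lemma \ref{lm:key} with $h=0$ give
\[B'_{k,k-1}=S'_{k,k}-B'_{k-1,k}\geq \ov{B'_{k-1,k}}\geq 0.\]
Thus Lemma \ref{lm:complement} applies, and $B'_{k,k-1}$ is a $(k,k-1)$-ball with boundary $S'_{k-1,k}=S'_{k,k-1}$.
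\end{proof}

The theorem of Novik and Zheng follows at once.

\begin{theorem}\label{thm}
For every $d\geq 1$ and $n\geq d+1$, there is a cs-$\lceil d/2\rceil$-neighborly cs combinatorial $d$-sphere with vertex set $V_n$.
\end{theorem}
\begin{proof}
For $k\geq1$ and $n\geq 2k$, let $\Gamma^k_n$ denote $S_{k,k}$ at stage $n$. This is a cs-$k$-neighborly $(2k-1)$-sphere in $O_n$, by \eqref{eq:top} if $n=2k$, and by Proposition \ref{prop} and \eqref{eq:kk} if $n>2k$. In particular, its vertex set is $V_n$. It is cs by Lemma \ref{lm:key}. This settles the case $d=2k-1$. If $d=2k$, then $n-1\geq 2k$, and the suspension $(v_n+\bar v_n)\,\Gamma^k_{n-1}$ is a cs $2k$-sphere that is cs-$k$-neighborly in $O_n$.
\end{proof}

\section{Closing remarks and questions}
The ball $B_{a,b}$ is the counterpart of the ball $B^{a+b,a}_n$ of \cite{NZ}. The relation $\Gamma^k_n=\partial B_{k,k}$, valid for $n>2k$, corresponds to \cite[Corollary 3.5]{NZ}, and the use of suspensions in even dimensions is noted in \cite[Section 4]{NZ}. Our initial data differ from theirs: for example, $B_{0,1}$ is the edge $v_{n-1}v_n$, where they take $\bar v_1v_n$. So $\Gamma^k_n$ is not literally their sphere $\Delta^{2k-1}_n$. We do not claim that it is a new combinatorial type; see \cite{NZ2} for other relatives of $\Delta^{2k-1}_n$.

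The proof also lists the facets of $\Gamma^k_n$. Since $B_{h-1}=L_h+\ov B_{h+1}$, and $B_h=0$ for $h\geq n$, we have
\[S_0=L_0+\sum_{j\geq 1}\big(L_{2j}+\ov L_{2j}\big).\]
Together with \eqref{eq:positive}, this generates each facet exactly once, with no cancellation. Novik and Zheng asked whether their spheres are shellable \cite[Section 5]{NZ} and proved that they are in dimension three \cite{NZ2}. This suggests the following question.

\begin{problem}
Can the monomials produced by \eqref{eq:positive} be ordered so as to give a shelling of $\Gamma^k_n$ for all $k$ and $n$?
\end{problem}

\end{document}
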